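\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\idcprob}{\textsc{Min Id Code}}
\newcommand{\id}{\gamma^{\mathrm{ID}}}
\newcommand{\cC}{\mathcal C}

\title{Short proofs for identifying codes in hereditary classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet, Lagoutte, Li, Parreau and Thomass\'e proved that a hereditary class of graphs either contains arbitrarily large graphs with identifying codes of logarithmic size, or satisfies a polynomial lower bound, depending on whether its VC-dimension is infinite or finite. We give a short self-contained proof of this dichotomy. It also improves the size of the code in the first case from $2k$ to $k+\lceil\log k\rceil+1$ for graphs with at least $2^k$ vertices, which is optimal up to an additive constant.

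We then simplify the proofs of their three other theorems. One explicit embedding shows that a hereditary class of infinite VC-dimension contains all bipartite, all co-bipartite or all split graphs. A cyclic labelling gives the logarithmic inapproximability in $C_4$-free bipartite graphs. The $6$-approximation in interval graphs is obtained by rounding a single linear program.
\end{abstract}

\noindent\textbf{Key words.} Identifying code, hereditary class, VC-dimension, approximation, interval graph

\smallskip
\noindent\textbf{AMS subject classifications.} 05C69, 05C85, 05D10

\section{Introduction}

Consider a graph $G=(V,E)$, and write $N[v]$ for the closed neighbourhood of a vertex $v$. The \emph{trace} of $v$ on a set $X\subseteq V$ is $N[v]\cap X$. The set $X$ \emph{dominates} $v$ if this trace is non-empty, and it \emph{separates} two vertices if their traces differ. A set that dominates all vertices and separates all pairs is an \emph{identifying code}, a notion due to Karpovsky, Chakrabarty and Levitin~\cite{KCL}. Adding vertices to a code gives another code, so $G$ has one exactly when it is \emph{twin-free}, that is, when its closed neighbourhoods are pairwise distinct. We then denote by $\id(G)$ the minimum size of a code, and by \idcprob\ the problem of finding a code of that size.

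A set $U\subseteq V$ \emph{shatters} $X$ if every subset of $X$ is the trace on $X$ of a vertex of $U$. When $U=V$ we just say that $X$ is \emph{shattered}. Subsets of shattered sets are shattered. The \emph{VC-dimension} of a class of graphs is the supremum of the sizes of the shattered sets of its members. A class is \emph{hereditary} if it is closed under taking induced subgraphs. Throughout, graphs are finite and non-empty, $n=|V|$, and logarithms are in base $2$.

\subsection{Previous work}

Counting traces gives $\id(G)\geq\log(n+1)$. The main theorem of Bousquet, Lagoutte, Li, Parreau and Thomass\'e~\cite[Theorem~2.2]{BLLPT} says that a hereditary class either comes close to this bound or stays far from it. Either it contains, for each $k\geq1$, a graph with at least $2^k$ vertices and a code of size $2k$, or its twin-free members satisfy $\id(G)\geq n^\varepsilon$ for a fixed $\varepsilon>0$. Their proof uses the lemma of Sauer~\cite{Sauer} and Shelah~\cite{Shelah} in finite VC-dimension. In infinite VC-dimension, it selects representatives of the traces on a shattered set so as to maximize their overlap with that set, and then examines three types of pairs, one of them by an exchange argument.

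The same paper strengthens the first case: a hereditary class of infinite VC-dimension contains all bipartite, all co-bipartite or all split graphs. This is deduced there from theorems of Erd\H{o}s--Hajnal and Erd\H{o}s--Hajnal--Pach and a random construction. The simplest proof we know is that of Lozin~\cite{Lozin}. It applies Ramsey's theorem twice, with the help of lemmas on open versus closed neighbourhoods, on universal graphs, and on reversing the shattering relation.

Finally, it is proved in~\cite{BLLPT} that \idcprob\ is hard to approximate within a logarithmic factor in $C_4$-free bipartite graphs, and has a $6$-approximation in interval graphs. The ratio $6$ is still the one reported in the recent work of Das and Sarkar~\cite{DS}.

\subsection{Our results}

We prove these four theorems at full strength, using no lemma of~\cite{BLLPT} or~\cite{Lozin}. Table~\ref{tab} compares the arguments.

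\paragraph{The dichotomy.}
Section~\ref{sec:dic} uses no outside result. We keep the division by VC-dimension from~\cite{BLLPT}, but work in a smallest graph of the class that has a shattered $k$-set. There are then no representatives to select and no exchange to perform, since the shattered set already separates every pair that it does not contain. The resulting code is smaller, and optimal up to an additive constant. For the polynomial bound we claim no improvement on the classical argument, which we include in its shortest form known to us.

\paragraph{Hardness of approximation.}
Section~\ref{sec:inf} follows Lozin's plan of two applications of Ramsey's theorem. Our contribution is to replace his auxiliary lemmas by a direct embedding of the missing graph. In Section~\ref{sec:c4} we reduce from the same problem as~\cite{BLLPT}, with a smaller construction whose analysis is a single count.

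\paragraph{Interval graphs.}
Section~\ref{sec:int} obtains the ratio $6$ from one linear program and three scans of the intervals.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{2.7cm}|p{6.2cm}|p{4.9cm}|}
\hline
Result & Step of the earlier proof & Replaced here by\\
\hline\hline
Dichotomy & Optimized representatives, exchange argument, three types of pairs~\cite{BLLPT} & A smallest graph, one type of pair\\
\hline
Three classes & Open neighbourhoods, universal graphs, reversal lemma~\cite{Lozin} & One explicit map\\
\hline
$C_4$-free bipartite & Edge colouring of a clique, iterative repair of the code~\cite{BLLPT} & Addition modulo $\ell$, one count\\
\hline
Interval & Three linear programs, total unimodularity~\cite{BLLPT} & One linear program, partial sums\\
\hline
\end{tabular}
\caption{Where the proofs are simplified.}
\label{tab}
\end{table}

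\section{The dichotomy for the size of codes}\label{sec:dic}

We begin with Pajor's form~\cite{Pajor} of the Sauer--Shelah lemma, stated for graphs. The induction is the standard one (see also~\cite{ARS}).

\begin{lemma}\label{lem:count}
If $C$ separates all pairs of a non-empty set $U$ of vertices, then $U$ shatters at least $|U|$ subsets of $C$.
\end{lemma}

\begin{proof}
A single vertex shatters $\emptyset$. If $|U|\geq2$, some $c\in C$ splits $U$ into non-empty parts $U\setminus N[c]$ and $U\cap N[c]$. Let $\mathcal S_0$ and $\mathcal S_1$ be the families of subsets of $C$ that these parts shatter. No member of either family contains $c$. The set $U$ shatters every $X\in\mathcal S_0\cup\mathcal S_1$, and also $X\cup\{c\}$ for every $X\in\mathcal S_0\cap\mathcal S_1$. This makes $|\mathcal S_0|+|\mathcal S_1|$ sets, which is at least $|U|$ by induction.
\end{proof}

We can now prove the dichotomy.

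\begin{theorem}\label{thm:dic}
Let $\cC$ be a hereditary class of graphs.
\begin{enumerate}
\item If $\cC$ has infinite VC-dimension, then for every $k\geq1$ it contains a graph with at least $2^k$ vertices and an identifying code of size at most $k+\lceil\log k\rceil+1$. This graph also has an identifying code of size exactly $2k$.
\item If $\cC$ has finite VC-dimension $d$, then every twin-free graph $G\in\cC$ satisfies $n\leq\id(G)^d+1$ and $\id(G)\geq n^{1/(d+1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $G$ be a smallest graph of $\cC$ with a shattered set $X$ of size $k$. It has at least $2^k$ vertices. A vertex $v\notin X$ shares its trace on $X$ with no other vertex, for otherwise $X$ would still be shattered in $G-v\in\cC$. So $X$ separates all pairs except possibly those inside $X$, and it dominates all vertices except the unique vertex $y$ with empty trace.

Number the vertices of $X$ in binary with $\lceil\log k\rceil$ digits. For each position $j$, take a vertex $y_j$ whose trace consists of the vertices of $X$ with $j$th digit $1$. The vertices $y_j$ separate the pairs inside $X$, and $y$ dominates itself. Together with $X$ they form the required code. It can be enlarged to size $2k$, since $k+\lceil\log k\rceil+1\leq 2k\leq 2^k$.

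2. Let $C$ be a code of size $m=\id(G)$. By Lemma~\ref{lem:count} with $U=V$, at least $n$ subsets of $C$ are shattered, and each has size at most $d$. Hence $n\leq\sum_{i=0}^d\binom mi\leq m^d+1$. The last quantity is at most $m^{d+1}$ if $m\geq2$, and $m=1$ forces $n=1$.
\end{proof}

The passage to a smallest graph is a familiar device, used for instance in~\cite{BFLP} to bound numbers of traces.

The first bound cannot be lowered by more than $3$. Indeed, consider the class of \emph{co-bipartite} graphs, whose vertices can be partitioned into two cliques $A$ and $B$. Its VC-dimension is infinite, as the edges between $A$ and $B$ are arbitrary. Suppose that $n\geq2^k$ with $k\geq2$, and that a code has $a$ vertices in $A$ and $b\leq a$ vertices in $B$. Pairs in one clique can only be separated from the other, so $a\leq|A|\leq2^b$ and $|B|\leq2^a$. Then $2^k\leq2^{a+1}$, which gives $a\geq k-1$ and $b\geq\lceil\log(k-1)\rceil$. Thus $a+b\geq k+\lceil\log k\rceil-2$.

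\section{Hardness in infinite VC-dimension}\label{sec:inf}

A set of vertices is \emph{homogeneous} if it is a clique or a stable set. A graph that can be partitioned into two homogeneous sets is bipartite (two stable sets), co-bipartite (two cliques) or \emph{split} (one of each). By Ramsey's theorem~\cite{Ramsey}, for every $t$ there is an integer $R(t)$ such that every graph on $R(t)$ vertices has a homogeneous set of size $t$.

In the next proof, the two uses of $R$ are Lozin's~\cite{Lozin}, and the indexing of a shattered set by a power set goes back to Assouad~\cite{Assouad}.

\begin{theorem}\label{thm:three}
A hereditary class $\cC$ of infinite VC-dimension contains all bipartite graphs, all co-bipartite graphs or all split graphs.
\end{theorem}

\begin{proof}
Suppose that $\cC$ misses a graph of each of the three kinds, each on at most $t$ vertices, where $t\geq2$. Put $r=R(t)\geq2$. Some $G\in\cC$ has a shattered set of size $R(2^r)$, and hence a homogeneous shattered set $X$ of size $2^r$. Write $X=\{x_S: S\subseteq\{1,\dots,r\}\}$, and for $1\leq i\leq r$ let $y_i$ be a vertex with trace $\{x_S:i\in S\}$ on $X$. These traces are distinct and have size $2^{r-1}$, whereas a vertex of $X$ has a trace of size $1$ or $2^r$. So the $y_i$ are $r$ distinct vertices outside $X$. Choose a set $T$ of $t$ indices such that $Y=\{y_i:i\in T\}$ is homogeneous.

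One of the three missing graphs, say $H$, has a partition into a homogeneous set $A$ of the same type as $X$ and a homogeneous set $B$ of the same type as $Y$. Rename its vertices so that $V(H)\subseteq T$, and define
\[
a\mapsto x_{\{a\}\cup(N_H(a)\cap B)}\quad(a\in A),\qquad\qquad b\mapsto y_b\quad(b\in B).
\]
This map is injective, because $a$ is the only element of $A$ in the index of its image. The images of $a$ and $b$ are adjacent exactly when $b\in N_H(a)$. So $H$ is an induced subgraph of $G$, a contradiction.
\end{proof}

Foucaud~\cite{Foucaud} proved that \idcprob\ is log-APX-hard in each of these three classes. As in~\cite{BLLPT}, we deduce the following.

\begin{corollary}
\idcprob\ is log-APX-hard in every hereditary class of infinite VC-dimension.
\end{corollary}

\section{Hardness for $C_4$-free bipartite graphs}\label{sec:c4}

Finite VC-dimension does not guarantee a constant ratio. To see this, we start from the following problem.

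\begin{problem}
\textsc{Set Cover with intersection $1$}\\
\textbf{Instance:} A set $X$ with $|X|\geq2$, covered by a family $S$ of distinct non-empty subsets, no two of which share two elements.\\
\textbf{Solution:} A subfamily of $S$ that covers $X$.\\
\textbf{Measure:} The number of sets in the subfamily.
\end{problem}

We use the theorem of Kumar, Arya and Ramesh~\cite{KAR}, in the same form as~\cite{BLLPT}: for some $c_0>0$, this problem has no polynomial time approximation within a factor $c_0\log|X|$, unless $NP\subseteq ZTIME(n^{O(\log\log n)})$.

\begin{theorem}\label{thm:c4}
For some $c>0$, \idcprob\ in $C_4$-free bipartite graphs has no polynomial time approximation within a factor $c\log n$, unless $NP\subseteq ZTIME(n^{O(\log\log n)})$.
\end{theorem}

From~\cite{BLLPT} we retain the idea of taking many copies of the instance, with one common neighbour for the copies of each element and two identifying neighbours for each copy of a set.

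\begin{proof}
Let $(X,S)$ be an instance with optimum $\tau$, and put $\ell=|X|+|S|$. Identify the members of $S$ with distinct elements of $\mathbb Z_\ell$.

\paragraph{The construction.}
For each $i\in\mathbb Z_\ell$, take a copy of the incidence graph of $(X,S)$. It has vertices $v_i$ for $v\in X\cup S$, and edges $x_is_i$ for $x\in s$. Add a stable set of $2\ell$ \emph{labels}, namely $a_v$ for $v\in X\cup S$ and $b_j$ for $j\in\mathbb Z_\ell$. Join every $v_i$ to $a_v$, and every $s_i$ with $s\in S$ to $b_{s+i}$. Call the resulting graph $G$.

\paragraph{The graph is bipartite and $C_4$-free.}
The vertices $s_i$ and $a_x$ ($s\in S$, $x\in X$) form one side of a bipartition. A $4$-cycle without labels would lie in one copy, contrary to the intersection condition. A $4$-cycle with one label would give this label two neighbours in one copy, but it has at most one. A $4$-cycle with two labels would give them two common neighbours, but the labels $a_s$ and $b_{s+i}$ determine $s_i$.

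\paragraph{From a cover to a code.}
Take all the labels and all the copies of an optimal cover. The trace on the set of labels is $\{a_s,b_{s+i}\}$ for $s_i$, it is $\{a_x\}$ for $x_i$, and it is the label itself for a label. So every vertex is dominated, and it only remains to separate $x_i$ from $a_x$ and from $x_j$ for $j\neq i$. A chosen vertex $s_i$ with $x\in s$ does this. Hence $\id(G)\leq\ell(\tau+2)\leq3\ell\tau$.

\paragraph{From a code to a cover.}
Given a code $C$, let $D_i=\{s\in S:s_i\in C\}$, and let $U_i$ be the set of elements not covered by $D_i$. If $x\in U_i$, then either $x_i\in C$ or the trace of $x_i$ on $C$ is exactly $\{a_x\}$. For each $x$, the second case requires $a_x\in C$ and occurs for at most one $i$. Therefore $\sum_i(|D_i|+|U_i|)\leq|C|$. Choose $i$ with the smallest term, and add to $D_i$ one set for each element of $U_i$. We obtain a cover of size at most $|C|/\ell$.

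\paragraph{The ratio.}
A $\rho$-approximation for $G$ thus gives a $3\rho$-approximation for $(X,S)$. Each pair of elements lies in at most one set, so $|S|\leq|X|^2$ and $G$ has $\ell^2+2\ell\leq|X|^9$ vertices. The theorem follows with $c=c_0/27$.
\end{proof}

\section{Approximation in interval graphs}\label{sec:int}

An \emph{interval graph} is the intersection graph of a family of closed intervals of the real line. Such a family can be computed in linear time~\cite{BL}, and we may assume that all its endpoints are distinct. We identify vertices with their intervals.

Let $G$ be a twin-free interval graph. For weights $w:V\to\mathbb R_{\geq0}$, write $w(U)=\sum_{u\in U}w(u)$ and consider the linear program
\[
\min w(V)\quad\text{subject to}\quad w(N[u])\geq1\ \text{ and }\ w(N[u]\mathbin{\triangle}N[v])\geq1\ \text{ for all } u\neq v,
\]
where $\triangle$ is the symmetric difference and the first constraint is imposed for every vertex. Its $0/1$ solutions are the identifying codes, so its optimum $W$ is at most $\id(G)$.

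\begin{theorem}\label{thm:int}
An identifying code of $G$ of size at most $6W$ can be found in polynomial time.
\end{theorem}

The separate treatment of intersecting and disjoint pairs, and the greedy stable set, come from~\cite{BLLPT}, where the threshold $1/2$ is borrowed from rectangle stabbing~\cite{GIK}. Rounding by partial sums is a standard tool for such problems (see for instance~\cite{CDKW}). Here it removes both auxiliary linear programs.

\begin{proof}
Compute an optimal solution $w$.

\paragraph{Intersecting pairs.}
List the intervals by right endpoint, and select an interval whenever adding its weight increases the integer part of twice the running total. At most $2W$ intervals are selected, and every consecutive block of weight at least $1/2$ contains one. Do the same with the list ordered by left endpoint.

If $u$ and $v$ intersect, then $N[u]\mathbin{\triangle}N[v]$ consists of the intervals that end between the left endpoints of $u$ and $v$, and of those that start between their right endpoints. These form a block of the first list and a block of the second. One of the two blocks has weight at least $1/2$, so a selected interval separates $u$ and $v$.

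\paragraph{Disjoint pairs and domination.}
Scan the intervals by increasing right endpoint, and keep each one that is disjoint from those already kept. Let $s_1,\dots,s_\alpha$ be the kept intervals, from left to right. Every interval $u$ contains the right endpoint of some $s_i$. This $s_i$ dominates $u$ and separates it from every interval lying entirely to its right.

Put $N_i=N[s_i]$ for $i\leq\alpha$, and $N_{\alpha+1}=\emptyset$. Each of the $\alpha$ sets $N_i\mathbin{\triangle}N_{i+1}$ has weight at least $1$. The indices $i$ for which a given interval belongs to $N_i$ are consecutive, so this interval belongs to at most two of these $\alpha$ sets. Hence $\alpha\leq2W$.

\medskip
The selected and the kept intervals form an identifying code of size at most $2W+2W+2W$.
\end{proof}

\end{document}
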